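\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Polynomial convergence of alternating projections]
{A short proof of the polynomial convergence of alternating projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=P_K\cdots P_1$ be the product of the orthogonal projections onto
closed subspaces $L_1,\dots,L_K$ of a Hilbert space. Borodin and
Kopeck\'a proved that $T^nx$ tends to zero polynomially fast whenever
$x\in L_1^\perp+\dots+L_K^\perp$. Reich and Zalas reached the best
exponent, $1/2$, by means of the theory of Ritt operators.

We show in less than a page that
$|T^nx|\le K\sqrt{2/(n+1)}\,(|y_1|+\dots+|y_K|)$ if $x=y_1+\dots+y_K$
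and $y_j\in L_j^\perp$. The proof uses only Pythagoras' theorem and the
triangle and Cauchy--Schwarz inequalities. A separate short argument
gives $|T^nx|=o(n^{-1/2})$ for each such $x$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $L_1,\dots,L_K$ are closed subspaces of a real Hilbert
space $H$, whose scalar product and norm we write as
$\langle\cdot,\cdot\rangle$ and $|\cdot|$. The orthogonal projection
onto $L_j$ is $P_j$, and
$$
T=P_K\cdots P_1,\qquad Y=L_1^\perp+\dots+L_K^\perp .
$$
Suppose for the moment that $L_1\cap\dots\cap L_K=\{0\}$, so that $Y$ is
dense in $H$. The {\em alternating projections} $T^nx$ of every $x\in H$
then tend to zero, by the theorems of von Neumann \cite{N} and Halperin
\cite{Ha}. The convergence is exponential when $Y=H$, and it can be
arbitrarily slow otherwise \cite{BaGM,DH}. Deutsch and Hundal
\cite[Remark~6.5]{DH} conjectured that the starting points responsible
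for the slow convergence lie outside $Y$.

Borodin and Kopeck\'a \cite[Theorem~4]{BK} confirmed the conjecture by
proving the first of the two statements below. The second is due to
Reich and Zalas \cite{RZ}.
\begin{enumerate}
\item[(P1)] {\em If $x\in Y$, then
$|T^nx|\le c(x)\,n^{-1/(4K\sqrt K+2)}$ for all $n\ge1$.}
\item[(P2)] {\em If $x\in Y$, then
$|T^nx|\le c(x)\,n^{-1/2}$ for all $n\ge1$.}
\end{enumerate}
The exponent $1/2$ cannot be increased: see \cite[Theorem~3]{BK} for an
example with $K=2$, and \cite{RZ} for every family with $Y$ not closed.

The proof of (P1) adapts the analysis of the greedy algorithm by DeVore
and Temlyakov \cite{DeVT}. It follows the orbit in an auxiliary norm on
$Y$ and solves a system of nonlinear recurrent inequalities for the two
norms. The proof of (P2) starts from the {\em Ritt property}
\begin{equation}\label{rittO}
\|T^n-T^{n+1}\|=O(1/n),
\end{equation}
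which it takes from Badea and Seifert \cite{BS}; see also
\cite{Co,Cr}. To obtain (\ref{rittO}) there, one works in a complex
space and locates the numerical range of $T$ in a Stolz domain. One then
applies either the resolvent characterization of Ritt operators or a
functional calculus on the numerical range. The bounds of Swartworth et
al.\ \cite{SNWKJ}, which are explicit in $K$, rest on the numerical
range as well.

Elementary arguments in \cite{E} and \cite[Section~3]{RZ}, based on the
monotonicity of $|T^nu-T^{n+1}u|$, bound the distances
$\dist(T^nu,L_j)$ by a multiple of $n^{-1/4}$. Combined with a passage
to adjoints they would yield (P1), but not (P2). This suggests a
question:
\smallskip

\noindent{\em Can the best exponent be reached directly, with neither
recurrences nor spectral theory?}
\smallskip

It can. In Theorem~\ref{theorem1} we prove (P2), and hence (P1), from
the definitions and with an explicit constant. The point is to run the
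projections forwards from one vector and backwards from another. One
cycle in each direction gives the bilinear estimate (\ref{bilinear}).
When this estimate is summed along the two orbits, the sums telescope,
and (\ref{rittO}) follows at once.

Several ingredients are known. The bound for the length of one cycle in
step~1 of the proof, and its use for estimating distances, are standard;
they appear in \cite{BaGM,BK,RZ}. Step~3 is the reduction of (P2) to
(\ref{rittO}) found by Reich and Zalas, without their product space.
Pairing an orbit of an operator with an orbit of its adjoint and
averaging, as in step~2, is a familiar device for proving power
boundedness; see {\em e.g.} van Casteren \cite{vC}. Square function
estimates for an operator and its adjoint are also central to the theory
of Ritt operators \cite{LM}. Our contribution is to apply this device to
products of projections through (\ref{bilinear}), which makes all of
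that theory unnecessary here.

In Theorem~\ref{theorem2} we go slightly beyond (P2) and replace
$O(n^{-1/2})$ by $o(n^{-1/2})$. The proof of Theorem~\ref{theorem1} does
not depend on this addition.

\section{Convergence rate for starting points from $Y$}

This section contains the whole proof of (P1) and (P2). No assumption on
$L_1\cap\dots\cap L_K$ is needed.

We write $S=P_1\cdots P_K$ for the adjoint of $T$. Neither operator
increases the norm, and we measure the loss in one cycle by
$$
d(u)=\bigl(|u|^2-|Tu|^2\bigr)^{1/2},\qquad
d_*(v)=\bigl(|v|^2-|Sv|^2\bigr)^{1/2}.
$$

\begin{theorem}\label{theorem1}
Let $x=y_1+\dots+y_K$, where $y_j\in L_j^\perp$. Then
\begin{equation}\label{main}
|T^nx|\le K\sqrt{\frac{2}{n+1}}\,\bigl(|y_1|+\dots+|y_K|\bigr),
\qquad n=0,1,2,\dots .
\end{equation}
\end{theorem}

\begin{proof}
1. Let $u,v\in H$. Consider the polygonal line from $u$ to $Tu$ with
vertices $u_0=u$ and $u_j=P_ju_{j-1}$. Its edges $u_{j-1}-u_j$ lie in
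$L_j^\perp$, and by Pythagoras' theorem their squared lengths add up to
$d(u)^2$. Hence, by the Cauchy--Schwarz inequality,
$$
\sum_{j=1}^K|u_{j-1}-u_j|\le\sqrt K\,d(u).
$$
The line meets every $L_j$, so $\dist(u,L_j)\le\sqrt K\,d(u)$. Reversing
the order of the subspaces gives $\dist(v,L_j)\le\sqrt K\,d_*(v)$, and
therefore
\begin{equation}\label{dual}
|\langle y,v\rangle|\le\sqrt K\,|y|\,d_*(v),
\qquad y\in L_j^\perp,\quad j=1,\dots,K.
\end{equation}
We apply (\ref{dual}) to the edges, whose sum is $u-Tu$, and get
\begin{equation}\label{bilinear}
|\langle (I-T)u,v\rangle|\le K\,d(u)\,d_*(v).
\end{equation}

2. For each $k=0,\dots,n$ we have
$$
\langle (T^n-T^{n+1})u,v\rangle=\langle (I-T)T^ku,S^{n-k}v\rangle .
$$
Adding these equalities and using (\ref{bilinear}), we obtain
$$
(n+1)\,|\langle (T^n-T^{n+1})u,v\rangle|
\le K\sum_{k=0}^n d(T^ku)\,d_*(S^{n-k}v)\le K|u||v|.
$$
The last inequality is Cauchy--Schwarz, since the sums $\sum_kd(T^ku)^2$
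and $\sum_kd_*(S^kv)^2$ telescope and are at most $|u|^2$ and $|v|^2$.
Thus
\begin{equation}\label{ritt}
\|S^n-S^{n+1}\|=\|T^n-T^{n+1}\|\le\frac{K}{n+1}.
\end{equation}

3. For a unit vector $v$, (\ref{ritt}) implies
\begin{equation}\label{loss}
d_*(S^nv)^2=|S^nv|^2-|S^{n+1}v|^2\le 2\,|S^nv-S^{n+1}v|\le\frac{2K}{n+1}.
\end{equation}
Consequently, by (\ref{dual}),
$$
|\langle T^nx,v\rangle|\le\sum_{j=1}^K|\langle y_j,S^nv\rangle|
\le K\sqrt{\frac{2}{n+1}}\,\sum_{j=1}^K|y_j| .
$$
The supremum over $v$ gives (\ref{main}).
\end{proof}

Since $1/(4K\sqrt K+2)<1/2$, the theorem contains (P1) as well as (P2).
In particular, it settles the conjecture of Deutsch and Hundal.

\begin{corollary}
If $|T^nx|\ge n^{-1/3}$ for infinitely many $n$, then $x\notin Y$.
\end{corollary}

The proof also recovers two known facts about arbitrary starting points:
Halperin's theorem, and the bound of order $K^2/n$ for the squared
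distances from \cite{SNWKJ}.

\begin{remark}\label{remark1}
Let $P$ be the orthogonal projection onto $L_1\cap\dots\cap L_K$. For
every $u\in H$ we have $T^nu\to Pu$ and
$$
\dist(T^nu,L_j)^2\le\frac{2K^2}{n+1}\,|u|^2,\qquad j=1,\dots,K.
$$
\end{remark}
\begin{proof}
The contractions $T^n$ tend to zero pointwise on $Y$, hence on its
closure. This closure contains $u-Pu$, and $T$ fixes $Pu$. For the
second claim, combine $\dist(T^nu,L_j)^2\le K\,d(T^nu)^2$ from step~1
with (\ref{loss}), written for $T$ in place of $S$.
\end{proof}

The dependence of (\ref{main}) on $n$ is of the right order. We do not
know whether the same is true of its dependence on $K$.

\begin{problem}
Can the factor $K$ in (\ref{main}) be replaced by a factor of smaller
order, for instance by a multiple of $\sqrt K$?
\end{problem}

\section{Faster convergence for each individual starting point}

Although the exponent $1/2$ is the best one for $Y$ as a whole, no
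single orbit starting in $Y$ decays exactly at this rate. To see this we
add weak compactness to the estimates of the previous section.

\begin{theorem}\label{theorem2}
If $x\in Y$, then $\sqrt n\,|T^nx|\to0$.
\end{theorem}

\begin{proof}
1. Assume the contrary. Then there are $\eps>0$ and, for infinitely many
$n$, unit vectors $v_n$ such that $z_n=\sqrt n\,S^nv_n$ satisfies
$\langle x,z_n\rangle\ge\eps$. By (\ref{loss}) and (\ref{ritt}),
$$
d_*(z_n)^2\le 2K,\qquad |z_n-Sz_n|\to0 .
$$
Let $e_{n,j}=(I-P_j)P_{j+1}\cdots P_Kz_n\in L_j^\perp$ be the edges of
the polygonal line from $z_n$ to $Sz_n$; for $j=K$ the product
$P_{j+1}\cdots P_K$ is the identity. Their squared lengths add up to
$d_*(z_n)^2$. After passing to a subsequence we may therefore suppose
that, for each $j$, the vectors $e_{n,j}$ converge weakly to some
$w_j\in L_j^\perp$. Since $\sum_je_{n,j}=z_n-Sz_n$, we have
$w_1+\dots+w_K=0$.

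2. The vector $z_n-(e_{n,j}+\dots+e_{n,K})=P_j\cdots P_Kz_n$ belongs to
$L_j$. Hence
\begin{equation}\label{limit}
\langle y,z_n\rangle\to\langle y,w_j+\dots+w_K\rangle,
\qquad y\in L_j^\perp .
\end{equation}
Taking $y=w_j$ and summing over $j$, we find
$$
0=\sum_{j\le i}\langle w_j,w_i\rangle
=\frac12\Bigl|\sum_{j=1}^Kw_j\Bigr|^2+\frac12\sum_{j=1}^K|w_j|^2 .
$$
So every $w_j$ is zero. Now (\ref{limit}) shows that
$\langle y,z_n\rangle\to0$ for all $y\in Y$, which contradicts
$\langle x,z_n\rangle\ge\eps$.
\end{proof}

\begin{thebibliography}{SNWKJ}

\bibitem[BaGM]{BaGM}
C. Badea, S. Grivaux, V. M\"uller,
{\em The rate of convergence in the method of alternating projections},
Algebra i Analiz {\bf 23} (2011); arXiv:1006.2047.

\bibitem[BS]{BS}
C. Badea, D. Seifert,
{\em Ritt operators and convergence in the method of alternating
projections},
J. Approx. Theory {\bf 205} (2016), 133--148.

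\bibitem[BK]{BK}
P. A. Borodin, E. Kopeck\'a,
{\em Alternating projections, remotest projections, and greedy
approximation},
J. Approx. Theory {\bf 260} (2020), 105486.

\bibitem[vC]{vC}
J. A. van Casteren,
{\em Boundedness properties of resolvents and semigroups of operators},
Banach Center Publ. {\bf 38} (1997), 59--74.

\bibitem[Co]{Co}
G. Cohen,
{\em Iterates of a product of conditional expectation operators},
J. Funct. Anal. {\bf 242} (2007), 658--668.

\bibitem[Cr]{Cr}
M. Crouzeix,
{\em A functional calculus based on the numerical range: applications},
Linear Multilinear Algebra {\bf 56} (2008), 81--103.

\bibitem[DH]{DH}
F. Deutsch, H. Hundal,
{\em Slow convergence of sequences of linear operators II: arbitrarily
slow convergence},
J. Approx. Theory {\bf 162} (2010), 1717--1738.

\bibitem[DeVT]{DeVT}
R. A. DeVore, V. N. Temlyakov,
{\em Some remarks on greedy algorithms},
Adv. Comput. Math. {\bf 5} (1996), 173--187.

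\bibitem[E]{E}
I. Evron, E. Moroshko, R. Ward, N. Srebro, D. Soudry,
{\em How catastrophic can catastrophic forgetting be in linear
regression?},
Conference on Learning Theory, 2022; arXiv:2205.09588.

\bibitem[Ha]{Ha}
I. Halperin,
{\em The product of projection operators},
Acta Sci. Math. (Szeged) {\bf 23} (1962), 96--99.

\bibitem[LM]{LM}
C. Le Merdy,
{\em $H^\infty$ functional calculus and square function estimates for
Ritt operators},
Rev. Mat. Iberoam. {\bf 30} (2014), 1149--1190.

\bibitem[N]{N}
J. von Neumann,
{\em On rings of operators. Reduction theory},
Ann. of Math. {\bf 50} (1949), 401--485.

\bibitem[RZ]{RZ}
S. Reich, R. Zalas,
{\em Polynomial estimates for the method of cyclic projections in
Hilbert spaces},
Numer. Algorithms {\bf 94} (2023); arXiv:2205.13843.

\bibitem[SNWKJ]{SNWKJ}
W. Swartworth, D. Needell, R. Ward, M. Kong, H. Jeong,
{\em Nearly optimal bounds for cyclic forgetting},
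Advances in Neural Information Processing Systems {\bf 36} (2023).

\end{thebibliography}

\end{document}
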